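\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\O{{\cal O}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\SP{\widehat{\rm S}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}

\begin{document}

\title{Ghost vectors and the non-existence of a Specht theory for spin symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spin representations of the symmetric groups have no integral cell theory. For $p\ge7$ and $n\ge2p$, and for $p=3,5$ and $n\ge19$, the spin part of the $p$-adic group algebra of $\SP_n$ has no chain of homogeneous cell ideals, even if the cells may have coefficients in arbitrary local superalgebras. In particular it has no highest weight cover. We also give a homological meaning to the ghost vectors of the $q$-Fock space of type $A^{(2)}_{p-1}$.
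\end{abstract}

\section{Introduction}

The modular theory of the symmetric groups rests on Specht modules. The group algebra over $\Z$ has a chain of ideals whose sections are tensor products of a left and a right Specht module \cite{Mu}. In the language of Graham and Lehrer \cite{GL}, it is cellular. Hecke algebras of finite type have the same property \cite{Ge}, as do the cyclotomic quiver Hecke algebras of types $A$ and $C$ \cite{EM}. The highest weight covers \cite{Ro} by which one categorifies Fock spaces are a stronger form of it.

Leclerc and Thibon \cite{LT} proposed a parallel theory for the double covers $\SP_n$ in characteristic $p$, based on the $q$-Fock space of type $A^{(2)}_{p-1}$ of Kashiwara {\it et al.} \cite{KMPY}. Their labels for the simple modules were confirmed by Brundan and Kleshchev \cite{BK1,BK2}, and gradings were found by Kang, Kashiwara and Tsuchioka \cite{KKT}. Their conjecture on decomposition numbers was disproved by Tsuchioka (see \cite{Fa}).

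One part of the classical theory has remained missing. Brundan and Kleshchev noted in \cite{BK1} that no analogue of Specht modules was available. Since simple supermodules may have odd endomorphisms, one would expect the cells to have coefficients in Clifford algebras, possibly degenerate modulo $p$. Li and Shi \cite{LS} have recently constructed generalized cellular bases for certain cyclotomic quiver Hecke--Clifford superalgebras, and they point out that the general case is open.

A warning sign is already present in \cite{LT}. The $q$-Fock space contains ghost vectors $|\lambda\rangle$, indexed by partitions with a repeated part divisible by $p$, which correspond to no character of $\SP_n$. The first one is $|p,p\rangle$, in degree $2p$.

In this paper we show that the expected theory does not exist. We use a very weak notion of cell chain, which we call a Specht structure. It requires no anti-involution, no grading by $\Z$ and no particular ordering of the characters, and it allows any local superalgebra as coefficients. We exhibit a large family of spin blocks having no Specht structure (Theorem~\ref{BLOCKS}). This family meets every degree $n\ge2p$, apart from eight pairs $(p,n)$ with $p\le5$ (Theorem~\ref{MAIN}). Consequently there is no spin analogue of the Murphy or Kazhdan--Lusztig basis over $\Z[\frac12]$ for any $n\ge10$ (Corollary~\ref{COR}).

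The proof is arithmetic. A suitable idempotent truncation of the block has an automorphism which changes the sign of the last few Jucys--Murphy elements and preserves every possible cell ideal. On one cell, it is conjugation by an element whose square has odd $p$-adic valuation. A rational lattice invariant under such an element cannot be a tensor product of two lattices.

Something does survive in the derived category, provided the ghosts are admitted. For the supergroup $Q(N)$, the partitions indexing the $q$-Fock space index a semi-orthogonal family of complexes, and the norm of \cite{KMPY} is the inverse of a Poincar\'e series of self-extensions (Theorem~\ref{DER}).

\section{The Sergeev superalgebra}

Let $p=2l+1$ be an odd prime. Let $\O$ be a complete discrete valuation ring of characteristic $0$, whose residue field $F$ is algebraically closed of characteristic $p$. Its fraction field $K$ is assumed to split the semisimple algebras that occur; enlarging $K$ is harmless in what follows. The valuation $v$ is normalized by $v(p)=1$.

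Algebras, modules, ideals and tensor products are taken in the super sense. Simple modules are counted up to parity change. A simple module is of type M if it stays simple when the grading is forgotten, and of type Q otherwise.

Let $T_n=\O\SP_n/(z+1)$ be the spin part of the group algebra, where $z$ is the central involution. Let $C_n$ be the Clifford superalgebra on anticommuting odd generators $c_1,\ldots,c_n$ with $c_j^2=1$. The Sergeev superalgebra is
\[
Y_n=C_n\rtimes{\rm S}_n\simeq T_n\otimes C_n .
\]
The affine Sergeev superalgebra $X_n$ is obtained by adjoining commuting even generators $x_1,\ldots,x_n$, subject to
\begin{equation}\label{REL}
\begin{array}{ll}
c_jx_j=-x_jc_j, & c_ix_j=x_jc_i\quad(i\ne j),\\[2pt]
s_ix_i=x_{i+1}s_i-1-c_ic_{i+1},\quad & s_ix_j=x_js_i\quad(j\ne i,i+1).
\end{array}
\end{equation}
Symmetric polynomials in the $x_j^2$ are central in $X_n$, and $Y_n=X_n/(x_1)$. Both algebras are defined over $\Z$.

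The {\it content} of the box in row $r$ and column $s$ of a shifted diagram is $a=s-r$. Its {\it residue} is the element $i\in\{0,\ldots,l\}$ such that $a(a+1)\equiv i(i+1) \pmod p$. Thus the residue is $0$ exactly when $a\equiv0,-1$. (The residues are numbered in the opposite order in \cite{LT}.) The {\it residue content} of a strict partition is the multiset of residues of its boxes.

We shall use four known results. A general reference is \cite[Part II]{Kl}.

\medskip\noindent
(A) \cite{Na,Wa} The simple $KY_n$-modules $S(\lambda)$ are indexed by the strict partitions of $n$. One has $S(\lambda)=\bigoplus_t S_t$, where $t$ runs over the standard shifted tableaux of shape $\lambda$. On $S_t$, the element $x_j^2$ acts by $a(a+1)$, where $a$ is the content of the box containing $j$, and $x_j$ acts by zero if $a=0$. Over the subalgebra generated by the $x_j$ and $c_j$, the module $S_t$ is simple, of the same type as $S(\lambda)$.

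\medskip\noindent
(B) \cite{BK1,Kl} Consider finite-dimensional $X_n$-modules, over $K$ or $F$, on which the eigenvalues of the $x_j^2$ have the form $a(a+1)$ with $a\in\Z$. The character of such a module records the dimensions of the simultaneous generalized eigenspaces, or weight spaces. The simple modules have linearly independent characters. The character of a module induced from $X_m\otimes X_k$ is obtained by shuffling, in each weight, the first $m$ letters with the last $k$.

\medskip\noindent
(C) \cite{BK4} If no part of $\lambda$ is divisible by $p$, the reduction modulo $p$ of the simple $KT_n$-module labelled by $\lambda$ has a composition factor of the same type occurring with multiplicity one. This is a case of the regularization theorem.

\medskip\noindent
(D) \cite{MY,BK1} Two strict partitions of $n$ have the same residue content if and only if they have the same $p$-bar core. The residue contents label the blocks of the superalgebras $T_n$ and $Y_n$.

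\medskip
A tableau is determined by its sequence of contents. So by (A) the projection $E_t$ on $S_t$ is a polynomial in the $x_j^2$ with rational coefficients, and all even central idempotents of $KY_n$ lie in $\Q Y_n$.

For a word ${\bf i}$ in the residues, let $e({\bf i})$ be the sum of the $E_t$ over the tableaux with residue sequence ${\bf i}$. The nonzero $e({\bf i})$ are the idempotents attached to the maximal ideals of the commutative ring $\Z_{(p)}[x_1^2,\ldots,x_n^2]\subset\Q Y_n$. Hence they lie in $Y_n$, and modulo $p$ they project on the weight spaces.

\section{Specht structures}

An {\it order} is an $\O$-superalgebra $A$, free of finite rank, such that $KA$ is semisimple. It is {\it local} if it has only one simple module. For instance, the Clifford algebra of a quadratic form over $\O$ with nonzero discriminant is a local order.

\begin{definition}\label{DEF}
A Specht structure on an order $A$ is a chain of two-sided ideals $0=J_0\subset J_1\subset\cdots\subset J_r=A$ with isomorphisms of bimodules
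\[
J_i/J_{i-1}\simeq\Delta_i\otimes_{B_i}\Delta'_i .
\]
Here $B_i$ is a local order, $\Delta_i$ is an $(A,B_i)$-bimodule, $\Delta'_i$ is a $(B_i,A)$-bimodule, and both are finitely generated and projective over $B_i$.
\end{definition}

The case $B_i=\O$ includes cellular algebras and the standardly based algebras of Du and Rui \cite{DR}. Allowing other $B_i$ is the idea of almost cellular or sandwich cellular algebras \cite{GW,TV}. The defining chain of a split quasi-hereditary order is a Specht structure, and so is that of a properly stratified order in the sense of \cite{Dl}.

If $A$ has a Specht structure, then so does $eAe$ for every even idempotent $e$: take the ideals $eJ_ie$. So does $A\otimes C_1$: tensor all the data with $C_1$.

Our first lemma says that a decomposition number equal to one forces the coefficients of a cell to be trivial.

\begin{lemma}\label{FACT}
Let $A$ be an order with a Specht structure. Let $S$ be a simple $KA$-module of type M, and let $z_S$ be its central idempotent, so that $z_SKA=\End_K(S)$. Suppose that $\dim\epsilon S=1$ for some even idempotent $\epsilon\in A$. Then there are an even central idempotent $z'$ of $KA$ and $\O$-lattices $L,L'$ in $S$ such that
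\begin{equation}\label{HOM}
z_S\,(A\cap z'KA)=\Hom_\O(L',L).
\end{equation}
\end{lemma}

\begin{proof}
The sections of the chain are free over $\O$, so each $J_i$ has the form $A\cap z'KA$. Choose $i$ such that $\End_K(S)$ occurs in $K(J_i/J_{i-1})$. Put $I=z_SJ_i$, and omit the index $i$ from $B,\Delta,\Delta'$.

Forget the gradings for a moment. Each simple factor of $KB$ contributes to $K\Delta\otimes_{KB}K\Delta'$ a summand $U\otimes_KU'$, where $U$ is a left and $U'$ a right $KA$-module. The bimodule $KA$ is multiplicity-free, and each of its constituents is the tensor product of a simple module with its own dual. So in a nonzero summand both $U$ and $U'$ are simple.

Thus $\End_K(S)$ is the contribution of exactly one simple factor $\beta KB$, where $\beta$ is a central idempotent. By uniqueness, $\beta$ is fixed by the parity automorphism. The order $B\beta$ is a quotient of $B$, hence local, and
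\[
I\simeq\Delta\beta\otimes_{B\beta}\beta\Delta' .
\]
We may therefore replace $B$ by $B\beta$ and assume that $I\simeq\Delta\otimes_B\Delta'$.

Let $P$ be the indecomposable projective right $B$-module, and let $P^*=\Hom_B(P,B)$. Up to parity changes, $\epsilon\Delta\simeq P^{\oplus a}$ and $\Delta'\epsilon\simeq(P^*)^{\oplus a'}$. Therefore
\[
1={\rm rank}\,\epsilon I\epsilon=aa'\,{\rm rank}\,\End_B(P).
\]
So $\End_B(P)=\O$, and $P$ defines a Morita equivalence between $B$ and $\O$. It follows that
\[
I\simeq(\Delta\otimes_BP^*)\otimes_\O(P\otimes_B\Delta').
\]
The two factors are lattices in $S$ and in its dual. The automorphisms of the bimodule $\End_K(S)$ are scalars, and (\ref{HOM}) follows.
\end{proof}

The second lemma is the arithmetic obstruction.

\begin{lemma}\label{RAM}
Let $V$ be a nonzero finite-dimensional $K$-space, and let $\cal E$ be a $\Q$-form of the algebra $\End_K(V)$. Let $I=\Hom_\O(L',L)$ for lattices $L,L'$ in $V$, and suppose that $I$ has an $\O$-basis contained in $\cal E$. If $g\in\cal E$ satisfies $g^2=a\in\Q^\times$ and $gIg^{-1}=I$, then $v(a)$ is even.
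\end{lemma}

\begin{proof}
The ring $\{x\mid xI\subset I\}=\End_\O(L)$ is normalized by $g$. Hence $gL=cL$ for some $c\in K^\times$, and $2v(c)=v(a)$. Then $gI=cI$.

Consider the matrix of left multiplication by $g$ in the given basis of $I$. It is $c$ times an invertible matrix over $\O$, so the least valuation of its entries is $v(c)$. But its entries are rational. Hence $v(c)\in\Z$.
\end{proof}

\section{An automorphism of a truncated block}

Let $\mu\subset\lambda$ be nonempty strict partitions, with $|\mu|=m$ and $|\lambda|=n=m+k$, where $k\ge1$. A box is {\it removable} if deleting it leaves the diagram of a strict partition. We make two assumptions:
\begin{quote}
(H1) all boxes of $\lambda/\mu$ have residue $0$;

(H2) no strict partition with the residue content of $\mu$ has a removable box of residue $0$.
\end{quote}

Let $C$ be either $\O$ or $C_1$, chosen so that the simple module $S$ of
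\[
A=Y_n\otimes C
\]
labelled by $\lambda$ is of type M. Put
\[
H=X_m\otimes X_k\otimes C,\qquad e=\sum_{\bf i}e({\bf i}\,0^k)\in A,
\]
where ${\bf i}$ runs over the words of length $m$ with the residue content of $\mu$.

The algebra $H$ maps to $A$, its factor $X_k$ acting on the last $k$ indices. The idempotent $e$ can be written as a rational polynomial which is symmetric in $x_1^2,\ldots,x_m^2$ and in $x_{m+1}^2,\ldots,x_n^2$. It therefore commutes with the image of $H$, and we obtain a homomorphism
\[
\pi:H\longrightarrow eAe,\qquad h\longmapsto he .
\]
The next lemma uses a shuffle argument familiar from \cite{BK1}.

\begin{lemma}\label{ONTO}
The homomorphism $\pi$ is surjective.
\end{lemma}

\begin{proof}
By Nakayama's lemma we may work over $F$. Let $R$ be the image of $\pi$, viewed as a left $H$-module. Its weights are words ${\bf i}\,0^k$, where ${\bf i}$ is the residue sequence of a tableau with the residue content of $\mu$. By (H2), the last letter of ${\bf i}$ is not $0$.

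The module $Ae$ is generated by $R$, so it is a quotient of the induced module $(X_n\otimes C)\otimes_HR$. In any nontrivial shuffle of ${\bf i}$ with $0^k$, the last letter of ${\bf i}$ occupies one of the last $k$ positions. By (B), the sum of the weight spaces of the induced module whose weights end in $0^k$ is thus equal to $1\otimes R$. Hence $eAe=R$.
\end{proof}

The relations (\ref{REL}) show that $X_k$ has an automorphism given by
\[
x_j\mapsto-x_j,\qquad s_j\mapsto-s_j,\qquad c_j\mapsto c_j .
\]
Extend it to an automorphism $\theta$ of $H$ acting trivially on $X_m$ and on $C$.

\begin{lemma}\label{THETA}
The automorphism $\theta$ induces an automorphism of $eAe$. Its extension to $e(KA)e$ preserves every two-sided ideal.
\end{lemma}

\begin{proof}
Let $S'$ be a simple $KA$-module with $eS'\ne0$. By Lemma~\ref{ONTO}, $eS'$ is a simple $KH$-module. Such a module is determined by the simple constituents of its restrictions to $X_m$ and $X_k$, and hence, by (B), by its character.

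Since $\theta$ fixes all the $x_j^2$, the twist of $eS'$ by $\theta$ is isomorphic to $eS'$ up to parity. So the annihilator of $eS'$ in $KH$ is stable under $\theta$. The kernel of $\pi$ over $K$ is the intersection of these annihilators, and the inverse image of any ideal of $e(KA)e$ is the intersection of some of them. Finally $eAe=\pi(H)$ is preserved because $H$ is.
\end{proof}

We can now combine the four lemmas.

\begin{theorem}\label{CRIT}
Assume {\rm (H1)} and {\rm (H2)}. Assume also that no part of $\lambda$ is divisible by $p$, and that the product
\begin{equation}\label{PROD}
\prod a(a+1),
\end{equation}
taken over the boxes of $\lambda/\mu$ of content $a\ne0$, has odd $p$-adic valuation. Then the blocks of $T_n$ and of $Y_n$ containing $\lambda$ have no Specht structure.
\end{theorem}

\begin{proof}
Suppose that one of them has a Specht structure. Tensoring with a Clifford algebra, we obtain one on the corresponding block of $A$.

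Tensoring with $C_1$ exchanges the types M and Q, and preserves the multiplicity of a composition factor in a simple module of the same type. So by (C), the reduction of $S$ has a composition factor of type M with multiplicity one. A primitive even idempotent $\epsilon$ attached to this factor satisfies $\dim\epsilon S=1$. Lemma~\ref{FACT} then gives
\[
I:=z_S(A\cap z'KA)=\Hom_\O(L',L).
\]
The idempotents $z_S$ and $z'$ are rational. Hence $I$ is obtained by extension of scalars from a lattice over $\Z_{(p)}$.

Choose a standard tableau $t$ of shape $\lambda$ whose first $m$ entries fill $\mu$. Put $V=E_tS$ and ${\cal E}=E_t(\Q Y_n\otimes C)E_t$, where the rational form of $C$ is understood. Then $\cal E$ is a $\Q$-form of $\End_K(V)=E_t(KA)E_t$. Set
\[
I_t=I\cap\End_K(V)=\Hom_\O(E_tL',\,L\cap V).
\]
As $E_t$ is rational, $I_t$ has an $\O$-basis in $\cal E$. It is also stable under the parity automorphism.

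By (H1) we have $eE_t=E_t$, so that $I_t=eIe\cap\End_K(V)$. The lattice $eIe=z_S(eAe\cap z'KA)$ is stable under $\theta$ by Lemma~\ref{THETA}. The idempotent $E_t$ is fixed by $\theta$, being a polynomial in the $x_j^2$. Therefore
\begin{equation}\label{STAB}
\theta(I_t)=I_t .
\end{equation}

Let $\cal J$ be the set of indices $j>m$ whose box in $t$ has nonzero content, and put
\[
g=\prod_{j\in\cal J}c_jx_jE_t\in{\cal E}.
\]
By (A), the algebra $\End_K(V)$ is generated by the $x_i$, the $c_i$ and $C$. For $j\in\cal J$, conjugation by $c_jx_j$ changes the sign of $x_j$ and of all the odd generators, and fixes the other $x_i$. Moreover $x_j$ acts by zero on $V$ when $j>m$ and $j\notin\cal J$.

Hence conjugation by $g$ is the composite of $\theta$ with a power of the parity automorphism. By (\ref{STAB}), $gI_tg^{-1}=I_t$.

The elements $c_jx_j$ anticommute, and $(c_jx_j)^2=-x_j^2$. So $g^2$ equals the product (\ref{PROD}) up to sign. This contradicts Lemma~\ref{RAM}.
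\end{proof}

For example, take $p=5$, $\mu=(5,4,2)$ and $\lambda=(6,4,2)$. The strict partitions with the residue content of $\mu$ are $(5,4,2)$, $(7,4)$ and $(9,2)$. None of them has a removable box of residue $0$. The added box has content $5$, so (\ref{PROD}) equals $30$ and the theorem applies.

This is the first example of the Fock space action worked out in \cite{LT}. In our numbering of the residues it reads
\[
f_0|5,4,2\rangle=(q^4+q^2)|6,4,2\rangle+q|5,5,2\rangle+|5,4,2,1\rangle .
\]
The cell which fails to factor is the one standing next to the ghost vector $|5,5,2\rangle$.

\section{Blocks without Specht structure}

We now produce pairs $\mu\subset\lambda$ in all degrees. Let $\sigma$ be a $p$-bar core having exactly $b\ge1$ parts congruent to $-1$ modulo $p$. These parts are $p-1,2p-1,\ldots,bp-1$, and $\sigma$ has no part congruent to $0$ or $1$.

\begin{lemma}\label{TOP}
A strict partition $\nu$ with bar core $\sigma$ and size at most $|\sigma|+bp$ has no removable box of residue $0$.
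\end{lemma}

\begin{proof}
For $r\not\equiv0$, removing a $p$-bar preserves the number of parts congruent to $r$ minus the number congruent to $-r$. In each pair of classes $\pm r$, the parts of $\sigma$ have the least sum compatible with this difference.

Let $a$ be the number of parts of $\nu$ congruent to $1$. Then $\nu$ has $a+b$ parts congruent to $-1$. If $a\ge1$,
\[
|\nu|-|\sigma|\ge\sum_{j=0}^{a-1}(jp+1)+\sum_{j=b+1}^{a+b}(jp-1)=a(a+b)p>bp .
\]
So $a=0$.

A removable box of residue $0$ must then end a row of length $jp$, where $jp-1$ is not a part of $\nu$. This row contributes $jp$ to $|\nu|-|\sigma|$. The $b$ parts congruent to $-1$ avoid $jp-1$, so they contribute at least $\max(0,b-j+1)\,p$. The total again exceeds $bp$.
\end{proof}

Fix integers $w$ and $k$ with $1\le w\le b$ and $1\le k\le2b$. Let $\mu$ be obtained from $\sigma$ by inserting a part $p$ and adding $(w-1)p$ to the part $bp-1$. Then $\mu$ has bar core $\sigma$ and size $|\sigma|+wp$. So (H2) holds, by (D) and Lemma~\ref{TOP}. Note that $p-1$ is still a part of $\mu$.

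Write $k=1+\eta+2d$, with $\eta\in\{0,1\}$ and $0\le d\le b-1$. Let $\lambda$ be obtained from $\mu$ as follows:
\begin{itemize}
\item replace the part $p$ by $p+1$;
\item add $2$ to each of the $d$ largest parts congruent to $-1$;
\item append a part $1$ if $\eta=1$.
\end{itemize}
Then $\lambda$ is strict, (H1) holds, and no part of $\lambda$ is divisible by $p$.

In the product (\ref{PROD}), the box of content $p$ contributes valuation $1$. Each of the $d$ pairs of boxes, of contents $jp-1$ and $jp$, contributes the even valuation $2v(jp)$. The box of content $0$ is omitted. Theorem~\ref{CRIT} therefore gives the following result.

\begin{theorem}\label{BLOCKS}
Let $\sigma$ be a $p$-bar core with $b\ge1$ parts congruent to $-1$ modulo $p$. Let $1\le w\le b$ and $1\le k\le2b$. Add $k$ residues $0$ to the residue content of the block of core $\sigma$ and weight $w$. The resulting block, of $T_n$ or of $Y_n$, has no Specht structure.
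\end{theorem}

It remains to see which degrees occur. Let $\tau$ be the partition formed by the parts of $\sigma$ not congruent to $-1$. It can be any bar core with no part congruent to $\pm1$. We have
\[
n=N_b+wp+|\tau|+k,\qquad N_b=\frac{pb(b+1)}2-b .
\]
Since $N_{b+1}=N_b+(b+1)p-1$, the intervals
\begin{equation}\label{INT}
[\,N_b+p+1,\ N_b+bp+2p-1\,]\qquad(b\ge1)
\end{equation}
are consecutive, and they cover all integers $n\ge2p$. The $b$th interval is attained as soon as $|\tau|+k$ takes every value from $1$ to $2p-1$.

For $p\ge7$ this already happens with $k\in\{1,2\}$. It suffices to take for $\tau$ the cores
\[
\emptyset,\quad(r),\quad(p-3,2),\quad(p-2,3),\quad(p-2,4),\quad(p+r,r)\qquad(2\le r\le p-2).
\]

For $p=5$, the cores $\emptyset,(2),(3)$ suffice when $b\ge3$, which gives all $n\ge33$. With $b=1$ they give $10\le n\le14$, and with $b=2$ they give $19\le n\le30$. The choice $b=2$, $w=1$, $\tau=(8,3)$ gives $30\le n\le33$.

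For $p=3$, the core $\tau=\emptyset$ suffices when $b\ge3$, which gives all $n\ge19$. The values $b=1$ and $b=2$ give $n=6,7$ and $11\le n\le17$.

A Specht structure on an order restricts to each of its blocks, so we have proved:

\begin{theorem}\label{MAIN}
Let $p$ be an odd prime and let $n\ge2p$. Exclude $n=8,9,10,18$ if $p=3$, and $15\le n\le18$ if $p=5$. Then neither the spin part $T_n$ of $\O\SP_n$ nor the Sergeev superalgebra $Y_n$ has a Specht structure.
\end{theorem}

\begin{corollary}\label{COR}
{\rm (i)} For $p$ and $n$ as in Theorem~\ref{MAIN}, neither $T_n$ nor $Y_n$ is of the form $eAe$, where $A$ is a split quasi-hereditary or properly stratified order and $e$ is an even idempotent.

{\rm (ii)} Let $R$ be the ring of integers of a number field, with $2$ inverted, and let $n\ge10$. Over $R$, neither the spin part of the group algebra of $\SP_n$ nor the Sergeev superalgebra has a chain of ideals with sections $\Delta\otimes_B\Delta'$, where each $B$ is the Clifford algebra of a quadratic form of nonzero discriminant and $\Delta,\Delta'$ are free over $B$.
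\end{corollary}

\begin{proof}
Part (i) follows from the remarks after Definition~\ref{DEF}. For (ii), extend scalars to $\O$, taking $p=5$ if $n\le14$ and $p=7$ otherwise.
\end{proof}

\section{Ghost vectors and the supergroup $Q(N)$}

The $q$-Fock space has a basis $|\lambda\rangle$ indexed by the partitions in which only multiples of $p$ may be repeated. Its norm is \cite{KMPY,LT}
\begin{equation}\label{NORM}
\langle\lambda|\lambda\rangle=\prod_{j>0}\prod_{i=1}^{m_{jp}}\bigl(1-(-q^2)^i\bigr),
\end{equation}
where $m_{jp}$ is the multiplicity of the part $jp$. For a ghost vector this polynomial vanishes at $q=1$, so it is not the graded dimension of any algebra $B$. We now show that it has a homological meaning.

Let $G=Q(N)$ over $F$, with even subgroup $G_0=GL_N$. Its simple modules $L(\lambda)$ are indexed by the dominant weights $\lambda\in\Z^N$ in which only multiples of $p$ are repeated \cite{BK3}. All weights of $L(\lambda)$ are $\le\lambda$. The weight space $u(\lambda)$ of weight $\lambda$ is simple over $Q(1)^N$.

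Let $M$ be the Levi subgroup corresponding to the blocks of equal entries of $\lambda$. Let $P=MU$ be the parabolic subgroup containing the negative Borel subgroup. Then $u(\lambda)$ is the simple $M$-module of highest weight $\lambda$, and we put
\[
\nabla(\lambda)=R\,{\rm Ind}_P^G\,u(\lambda).
\]
The Euler characteristics of such complexes were studied by Penkov and Serganova \cite{PS} and by Brundan \cite{Br}. We need only the standard methods of \cite{Ja}. Below, $\Ext$ includes both even and odd classes.

\begin{theorem}\label{DER}
The complexes $\nabla(\lambda)$, with their parity shifts, generate the bounded derived category of finite-dimensional $G$-modules. Moreover:

{\rm (i)} $\Ext^*_G(\nabla(\mu),\nabla(\lambda))=0$ unless $\mu\ge\lambda$;

{\rm (ii)} if $m_{jp}$ is the multiplicity of the entry $jp$ in $\lambda$, then
\[
\sum_i\dim\Ext^i_G(\nabla(\lambda),\nabla(\lambda))\,t^i
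=\dim\End_M\,u(\lambda)\,\prod_{j\in\Z}\prod_{i=1}^{m_{jp}}\frac1{1-t^i}.
\]
\end{theorem}

\begin{proof}
Filter the structure sheaf of $G/P$ by the powers of its nilpotent ideal \cite{Br}. Over $G_0$, this gives $\nabla(\lambda)$ a finite filtration by the derived inductions of the weights $\lambda-\sum_{\alpha\in\Sigma}\alpha$. Here $\Sigma$ runs over the sets of positive roots which are not roots of $M$, and each weight is taken $\dim u(\lambda)$ times.

Let $\rho$ be the half-sum of the positive roots. For every permutation $y$ we have $y\lambda\le\lambda$ and $y(\rho-\sum_\Sigma\alpha)\le\rho$. The first is an equality only if $y$ lies in the Weyl group of $M$. The second is an equality only if $\Sigma$ is the inversion set of $y$. So both are equalities only if $\Sigma$ is empty.

By strong linkage and Kempf vanishing \cite[II.6.13, II.4.5]{Ja}, all weights of the cohomology of $\nabla(\lambda)$ are $\le\lambda$. The weight $\lambda$ occurs only in degree $0$, with multiplicity $\dim u(\lambda)$. Hence the cone of the natural map $L(\lambda)\to\nabla(\lambda)$ has only composition factors $L(\nu)$ with $\nu<\lambda$. This proves the generation statement.

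Next, $\Ext^*_G(L(\nu),\nabla(\lambda))=\Ext^*_P(L(\nu),u(\lambda))$. We compute this by the Hochschild--Serre spectral sequence for $U\subset P$. The cohomology of $U$ is that of the complex
\begin{equation}\label{CPLX}
L(\nu)^*\otimes u(\lambda)\otimes{\mathfrak m}^{\otimes\bullet},
\end{equation}
where $\mathfrak m$ is the augmentation ideal of $F[U]$. The weights of $\mathfrak m$ are nonzero sums of positive roots outside $M$. Only the part of (\ref{CPLX}) fixed by the central torus of $M$ can contribute.

If $\nu$ and $\lambda$ have different sums, this part is zero. Suppose that they have the same sum and that $\nu\not\ge\lambda$. Then $\sum_{r\le i}(\nu_r-\lambda_r)<0$ for some $i$. This sum is a concave function of $i$ on each block of $\lambda$, so we may take $i$ at the end of a block. The corresponding cocharacter is central in $M$ and has only positive weights on (\ref{CPLX}). Thus $\Ext^*_G(L(\nu),\nabla(\lambda))=0$, which gives (i).

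For $\nu=\lambda$, the fixed part of (\ref{CPLX}) is $u(\lambda)^*\otimes u(\lambda)$, in degree $0$. Together with the preceding vanishing, this gives
\[
\Ext^*_G(\nabla(\lambda),\nabla(\lambda))=\Ext^*_M(u(\lambda),u(\lambda)).
\]
A factor $Q(1)$ of $M$ whose weight is prime to $p$ acts through a nondegenerate Clifford algebra, and contributes no higher cohomology. A factor $Q(m)$ of weight $(jp,\ldots,jp)$ acts by a one-dimensional character, and contributes $H^*(Q(m),F)$.

To compute the latter, filter $F[Q(m)]$ by the powers of its nilpotent ideal. This gives a spectral sequence
\[
H^a\bigl(GL_m,S^b(\mathfrak{gl}_m^*)\bigr)\Longrightarrow H^{a+b}(Q(m),F).
\]
The symmetric algebra $S(\mathfrak{gl}_m^*)$ has a good filtration \cite[II.4.22]{Ja}, so only $a=0$ occurs. Its invariants form a polynomial ring with generators of degrees $1,\ldots,m$. A class of degree $b$ has parity $b$, and the differentials preserve parity, so they vanish. The K\"unneth formula now gives (ii).
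\end{proof}

For a partition $\lambda$, the factors with $j>0$ in (ii), evaluated at $t=-q^2$, give exactly the inverse of (\ref{NORM}).

\section{Discussion}

We have shown that spin symmetric groups have no integral cell theory once $n\ge2p$, with at most eight exceptions. This is the degree where ghost vectors first appear. Any substitute for Specht theory must therefore give up the projectivity of the cells over their coefficients, or allow coefficients with several simple modules, or pass to complexes as in Theorem~\ref{DER}. Corollary~\ref{COR}(ii) also excludes such bases for the Hecke--Clifford superalgebra, whenever they specialize at parameter $1$ to bases of the kind described there.

The result has limits. It does not determine the decomposition numbers. It concerns ideals homogeneous for the parity grading, and says nothing about cell chains over $F$ which do not lift to $\O$. We have not treated the degrees $n<2p$, where all blocks have cyclic or trivial defect, nor the eight excluded pairs $(p,n)$.

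Theorem~\ref{BLOCKS} is also not a classification of blocks. It does not reach, for example, the RoCK blocks. We expect that no spin block of weight at least two has a Specht structure, but we have not proved this.

\end{document}
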